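\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title{Singularity Avoidance without Isotropy in a Metric Theory of
Gravity with Preferred Frame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the singularities of Schmelzer's theory of gravity
\[ L=L_{GR}-\Xi g^{\mu\nu}\delta_{ij}X^i_{,\mu}X^j_{,\nu}
          +\Upsilon g^{\mu\nu}T_{,\mu}T_{,\nu}. \]
Its isotropic universes are known to bounce if $\Upsilon>0$. We prove
that, with a single magnetic field, almost every flat homogeneous
universe is geodesically complete, however large the shear and
however small $\Upsilon$.

For $\Xi=\Lambda=0$, a Bianchi IX universe without matter is complete
if and only if it is not axially symmetric. This settles a recent
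conjecture about phantom fields.

For $\Lambda>0$ we obtain open sets of complete solutions with large
shear and no symmetry. On the other hand, $\Upsilon>0$ does not
exclude black holes.
\end{abstract}

\section{Introduction}

In \cite{S98} the preferred coordinates $X^i,T$ of a Newtonian frame
enter the gravitational Lagrangian through two terms with constants
$\Xi,\Upsilon$. The central prediction is that every $\Upsilon>0$
replaces the big bang by a bounce (see also \cite{S02}). For
$\Lambda<0<\Xi$ the equations are those of the relativistic theory of
gravitation (RTG), where the same prediction was made in \cite{LMC}.
These derivations assume a homogeneous and isotropic universe.

Isotropy is a serious assumption here, because the repulsive term
scales as $a^{-6}$, exactly like shear. For the similar term of
Einstein--Cartan theory, the classical criterion for a bounce is that
the repulsion exceeds the shear (\cite{Kop}; cf.\ \cite{Ray} for
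magnetic models). A small $\Upsilon$ would then be almost useless.

Recently Volkov \cite{Volkov} found numerically that Bianchi IX
universes with a massless phantom field keep bouncing and appear to be
geodesically complete. Awad, Chirkov, Golovnev and Toporensky
\cite{Awad} explained this with the approximate map between Kasner
epochs \cite{BKL}. They observed that axially symmetric solutions
behave differently, and left the absence of singularities as a
conjecture. Since $T$ acts as a phantom field, these are the closest
earlier works, and the physical mechanism used below is the one they
describe.

We prove four results. ``Complete'' always means that all timelike and
null geodesics are complete in both directions.
\begin{enumerate}
\item A flat homogeneous universe with three independent magnetic
fields is always complete. With one field it is almost always
complete. No bound on the shear is needed, and RTG is included.
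\item The conjecture of \cite{Volkov,Awad} is true, and the axially
symmetric solutions are exactly the exceptions. A $\Xi$-term on a
spherical background removes these too.
\item For $\Lambda,\Xi>0$ and no fluid, the flat bounce is nonlinearly
stable. It also survives inhomogeneities of large amplitude if their
wavelength is long enough.
\item For all $\Xi,\Upsilon>0$ some regular initial data contain a
black hole. Thus singularity avoidance cannot hold for all data.
\end{enumerate}
These are statements about the classical equations. We do not claim
that the curvature at the bounce stays below the Planck scale.

\section{Motivation}

We first reduce the question of completeness to a question about the
last Kasner epoch.

\subsection{Field equations and condensed matter variables}

We use signature $(-+++)$ and $8\pi G=c=1$, and normalize
$\Xi,\Upsilon$ as in the Friedmann equations of \cite{S98}:
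\begin{equation}\label{field}
\begin{split}
&R_{\mu\nu}=\Lambda g_{\mu\nu}+2\Xi\delta_{ij}X^i_{,\mu}X^j_{,\nu}
 -2\Upsilon T_{,\mu}T_{,\nu}+\Theta_{\mu\nu}-\tfrac12\Theta g_{\mu\nu},\\
&\Box X^i=\Box T=0 .
\end{split}
\end{equation}
Throughout we assume
\[ \Upsilon>0,\qquad \Xi\ge0,\qquad \Xi>0\ \mbox{ if }\ \Lambda<0. \]
The matter tensor $\Theta_{\mu\nu}$ contains source-free Maxwell
fields and, optionally, a fluid with $p=k\varepsilon$, $0\le k<1$,
which moves orthogonally to the slices $T=\mathrm{const}$.

Density and velocity of the medium are given by
$\rho=-g^{00}\sqrt{-g}$ and $\rho v^i=-g^{0i}\sqrt{-g}$. A slice has
metric $h$, volume factor $V=\sqrt{\det h}$, connection $D$, scalar
curvature $\bar R$ and expansion tensor $K^i_j$. We write
$|\xi|^2=h_{ij}\xi^i\xi^j$ and $v^2=\delta_{ij}v^iv^j$. The densities
$VE^i,VB^i$ of the Maxwell fields are listed together as {\it flux
vectors} $b_1,\dots,b_r$. A purely magnetic field contributes one of
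them. The constraints are $\partial_ib_A^i=0$ and
\begin{align}
2\Xi\rho v^i&=V(D_jK^j_i-D_i\tr K)+\textstyle\sum(VE\times VB)_i,
 \label{mom}\\
\kappa:=\rho^2(\Upsilon-\Xi v^2)
 &=V^2(\Lambda+\Xi\tr h^{-1}+\varepsilon)
   +\tfrac12\textstyle\sum|b_A|^2 \nonumber\\
 &\quad-\tfrac12V^2\bigl(\bar R+(\tr K)^2-\tr K^2\bigr). \label{ham}
\end{align}
For $\Xi>0$, any $h,K,\varepsilon$ and divergence-free $b_A$ which
make the right side of (\ref{ham}) positive are admissible. The
constraints then determine $\rho>0$ and $v$ algebraically, as they
determine lapse and shift in generic massive gravity \cite{BD}.

\subsection{Homogeneous universes}

If all fields depend only on $T$, the harmonic equations make $\rho$
and $v$ constant, and Maxwell's equations make the $b_A$ constant.
With $t=T/\rho$ and $x=X-vT$ we have
\[ ds^2=-V^2dt^2+h_{ij}(t)dx^idx^j . \]
A prime denotes $d/dt$. A dot denotes $d/d\tau$, where $d\tau=Vdt$.
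We put
\[ M=VK=\tfrac12h^{-1}h',\quad \theta=\tr M=\dot V=3HV,\quad
   \Sigma^2=\tfrac12\tr(M-\tfrac13\theta)^2, \]
\[ U_\Xi=\Xi V^2\tr h^{-1},\quad U_b=\tfrac12\textstyle\sum|b_A|^2,
   \quad w=V^2\varepsilon\propto V^{1-k}. \]
The spatial part of (\ref{field}) becomes
\begin{equation}\label{flat}
M'=\bigl(\Lambda V^2+U_b+\tfrac12(1-k)w\bigr){\bf 1}+2\Xi V^2h^{-1}
   -\textstyle\sum b_A\otimes hb_A .
\end{equation}
We call this the {\it flat case}. We assume $\kappa>0$, which is
automatic if the Poynting vector vanishes, in particular for magnetic
fields.

In the {\it closed case} (Bianchi IX), space is $SU(2)$, with
invariant forms $d\omega^1=\omega^2\wedge\omega^3$ etc., and there are
no Maxwell fields. We replace the Euclidean background by the round
metric $\sum(\omega^i)^2$, and take $T=\rho t$, lapse $V$ and
\[ h=\textstyle\sum n_i(\omega^i)^2,\qquad n_i=e^{2\beta_i},\qquad
   V^2=n_1n_2n_3 . \]
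The identity map onto the background is harmonic, because the
$\omega^i$ are divergence-free. Now $\kappa=\Upsilon\rho^2$,
$M=\mathrm{diag}(\beta_i')$, and
\begin{equation}\label{closed}
\beta_1''=\tfrac12\bigl((n_2-n_3)^2-n_1^2\bigr)+2\Xi n_2n_3
          +\Lambda V^2+\tfrac12(1-k)w,
\end{equation}
with cyclic permutations. For $\Xi=\Lambda=w=0$ the background drops
out, and this is the system of \cite{Volkov,Awad}. Order the $n_i$ as
$n_+\ge n_0\ge n_-$. Then $-\frac12V^2\bar R=U_0-P$, where
\[ U_0=\tfrac14(n_+-n_0-n_-)^2,\qquad P=n_0n_- . \]
In the flat case we set $U_0=P=0$.

In both cases, let $m_i$ be the eigenvalues of $M$, and put
\[ U_+=U_\Xi+U_b+w+U_0\ge0,\qquad U=U_+-P+\Lambda V^2 . \]
The constraint and the trace of the evolution equations read
\begin{align}
&\tfrac13\theta^2-\Sigma^2=m_1m_2+m_2m_3+m_3m_1=U-\kappa,\label{con}\\
&\theta'=3\Lambda V^2+2U_\Xi+U_b+\tfrac32(1-k)w+2U_0-2P .\label{tr}
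\end{align}
Note also that $3V^2\dot H=\theta'-\theta^2$.

\subsection{The last Kasner epoch}

Heuristically, $U$ is negligible during a Kasner epoch. Then
(\ref{con}) forces some $m_i$ to be positive. The corresponding
direction grows until a magnetic field or the spatial curvature
reflects it, and this raises $\theta$ by $2m_i$. In GR these gains can
become arbitrarily small. For $\kappa>0$ they should add up to a
bounce \cite{Awad}.

We do not approximate the solution by a sequence of epochs. We show
that an incomplete solution must have a last epoch, in the following
exact sense. Let $[0,t_+)$ be the maximal future interval of
existence. The solution has a {\it free end} if
\[ t_+=\infty\quad\mbox{and}\quad
   \int_0^\infty(U_++P+|\Lambda|V^2)\,dt<\infty . \]
In that case $\theta$ has a finite limit, by (\ref{tr}). Below, $c,C$
are positive constants and ``integrable'' refers to $dt$. Statements
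about the past follow by time reversal.

\begin{lemma}\label{inc}
Let $\Lambda\le0$, in the flat or closed case. If some causal geodesic
is future incomplete, the solution has a free end.
\end{lemma}

\begin{proof}
Let $a^2$ be the smallest eigenvalue of $h$. Then $a^3\le V$ and
$P\le Va\le V^{4/3}$. Fix $a_*>0$ with $3|\Lambda|a_*^2\le\Xi$. Let
$S$ be the set of times with $a\ge a_*$, and put
$e^\psi=V\min(a,a_*)$.

Along a geodesic, the sum $\sum p_i^2$ of the squared invariant
components of the momentum is conserved. Hence, for an affine
parameter $\lambda$, we have $(d\tau/d\lambda)^2\le C(1+a^{-2})$, so
that $d\lambda\ge ce^\psi dt$. Incompleteness therefore gives
\begin{equation}\label{psi}
\int_0^{t_+}e^\psi dt<\infty .
\end{equation}
Outside $S$ we have $3|\Lambda|V^2\le U_\Xi$. Define $U_-=P$ outside
$S$ and $U_-=P+3|\Lambda|V^2$ on $S$. Then $U_-\le e^\psi$ outside
$S$ and $U_-\le CV^2$ on $S$. From (\ref{con}) and (\ref{tr}),
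\begin{equation}\label{ineq}
\Sigma^2\le\tfrac13\theta^2+\kappa+U_-,\qquad
cU_+-2U_-\le\theta'\le2U\le\tfrac23\theta^2+2\kappa .
\end{equation}

{\it First, $\theta$ has a limit.} While $a\ge a_*/2$, we have
$\kappa+P+|\Lambda|V^2\le CV^2$. Then (\ref{con}) and (\ref{tr}) give
$\|K\|\le C(1+|H|)$ and $|\dot H|\le C(1+H^2)$. So after any time in
$S$ at which $|\theta|\le V$, the solution continues with $a\ge a_*/2$
for a fixed proper time. This contributes a fixed amount to
(\ref{psi}), so it cannot happen arbitrarily late. Thus, at late
times, $V<|\theta|$ on $S$, and everywhere
\begin{equation}\label{Um}
U_-\le Ce^\psi(1+|\theta|).
\end{equation}
By (\ref{ineq}), $\mathrm{arsinh}\,\theta+C\int e^\psi dt$ is
eventually nondecreasing. So $\theta$ has a limit in
$(-\infty,+\infty]$.

{\it Next, the limit is finite.} Suppose $\theta\to+\infty$. Almost
everywhere, $(\ln a)'\ge\min m_i\ge\frac13\theta-\frac2{\sqrt3}\Sigma$.
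On $S$ we simply have $\psi'=\theta$. In either case, at late times,
\[ \psi'\ge\tfrac23\theta-2\sqrt{\kappa+e^\psi},\qquad
   (\ln\theta)'\le\tfrac23\theta+C . \]
If $t_+=\infty$, then eventually $\psi'\ge1$ whenever $\psi\le0$,
which contradicts (\ref{psi}). If $t_+<\infty$, the square root is
integrable, so $\psi-\ln\theta$ is bounded below. Then $\theta$ is
integrable by (\ref{psi}), and the second inequality bounds
$\ln\theta$. This is again a contradiction.

Now $U_-$ is integrable by (\ref{Um}), and $U_+$ by (\ref{ineq}). So
are $P\le U_-$ and $3|\Lambda|V^2\le U_\Xi+U_-$. Finally,
$\|M\|\le C(1+\sqrt{U_-})$. If $t_+$ were finite, $h$ and $h^{-1}$
would therefore stay bounded, hence also $M'$ and $M$, and the
solution could be continued.
\end{proof}

For $\Lambda>0$ we adapt an argument of Wald \cite{Wald}.

\begin{lemma}\label{dS}
In the flat case let $\Lambda=3H_0^2$, $H_0>0$, and let $\theta>0$ at
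some time. Then the solution exists for all later $\tau$, it is future
complete, and $K\to H_0{\bf 1}$. The convergence is uniform on compact
sets of such data.
\end{lemma}

\begin{proof}
By (\ref{tr}), $\dot V=\theta$ increases, so $V$ grows at least
linearly in $\tau$. From (\ref{con}) and (\ref{tr}),
\begin{align*}
3V^2(H^2-H_0^2)+\kappa&=\Sigma^2+U_+\ge0,\\
3V^2\dot H&=3\kappa-3\Sigma^2-U_\Xi-2U_b-\tfrac32(1+k)w .
\end{align*}
Hence $\dot H\le H_0^2-H^2+2\kappa/(3V^2)$. So $H>0$ is bounded, and
by the first line so is $K$. The solution is therefore global. The two
inequalities give $H\to H_0$, and then $\Sigma/V\to0$, uniformly in
the data.

In any Gaussian coordinates, a geodesic with spatial momentum $p$
obeys $d^2\tau/d\lambda^2=-K(p,p)$. Once $K$ is positive,
$d\tau/d\lambda$ is bounded, which gives completeness.
\end{proof}

The sign of $\kappa$ is decisive in the next lemma. Operator norms
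refer to $h$.

\begin{lemma}\label{grow}
If $t_+=\infty$ and $\|M'\|+|U|$ is integrable, then $|\xi|$ grows
exponentially for some constant vector $\xi$.
\end{lemma}

\begin{proof}
Solve $W'=WM$ with $W^TW=h$ at $t=0$. Then $W^TW=h$ for all $t$. The
matrix $\hat M=WMW^{-1}$ is symmetric, and $\hat M'=WM'W^{-1}$. So
$\hat M$ converges. By (\ref{con}) $U$ converges too, necessarily to
zero. The eigenvalues of $\hat M_\infty$ thus satisfy
$\sum_{i<j}m_im_j=-\kappa<0$, so the largest one, $m_1$, is positive.

For constant $\xi\ne0$, the vector $z=W\xi$ obeys $z'=\hat Mz$. The
rate $q=(\ln|\xi|)'=z^T\hat Mz/z^Tz$ satisfies
\[ q'=2\,\frac{z^T\hat M^2z}{z^Tz}-2q^2+\frac{z^T\hat M'z}{z^Tz}
     \ge-\|M'\| \]
by the Cauchy--Schwarz inequality. Choose $t_1$ with
$\int_{t_1}^\infty\|M'\|dt<m_1/4$, and let $z(t_1)$ be a top
eigenvector of $\hat M(t_1)$. Then $q>m_1/2$ for all $t\ge t_1$.
\end{proof}

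\section{Predictions}

\subsection{$\Upsilon>0$ and a magnetic field overcome any shear}

\begin{theorem}\label{T1}
A flat homogeneous universe with $\kappa>0$ is complete in each of the
following cases:
\begin{enumerate}
\item[(a)] the flux vectors span ${\mathbb R}^3$;
\item[(b)] $\Xi=0$, and the vectors $b_A,Kb_A,K^2b_A$ span
${\mathbb R}^3$ at $t=0$;
\item[(c)] $\Xi>0$, $r\ge1$, and the data $(h,K,b_A,\varepsilon)$ lie
outside a certain set of Lebesgue measure zero.
\end{enumerate}
If $\Lambda\ge0$, then in these cases $V$ decreases to a positive
minimum and increases afterwards.
\end{theorem}

For one magnetic field, (b) reads $\det(B,KB,K^2B)\ne0$, which is
Kalman's rank condition from control theory. It says that the
principal expansion rates are distinct and that $B$ lies in no
principal plane. The sizes of shear and field do not enter. Case (a)
contains the radiation universe of \cite{S98}, for which
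$\sum b_A\otimes b_A$ is isotropic. The condition $\kappa>0$ is
necessary for the last statement, by (\ref{con}).

\begin{proof}
It suffices to exclude free ends. For $\Lambda\le0$, completeness then
follows from Lemma \ref{inc}. For $\Lambda\ge0$ we have $\theta'>0$.
If $\theta\le0$ throughout the future, then (\ref{con}) bounds $M$, so
$t_+=\infty$, and (\ref{tr}) shows that the end is free. Hence
$\theta$ becomes positive, and by time reversal it was once negative.
This is the bounce, and Lemma \ref{dS} gives completeness for
$\Lambda>0$.

So suppose there is a free end. By (\ref{flat}), $\|M'\|$ is
integrable, and Lemma \ref{grow} applies. The constant vectors with
$\int|\xi|^2dt<\infty$ therefore form a {\it proper} subspace
${\cal F}$ of ${\mathbb R}^3$. It contains all $b_A$. This excludes
(a).

For (b), we integrate (\ref{flat}) and apply it to $\xi\in{\cal F}$:
\[ M(0)\xi=M(t)\xi-\ell(t)\xi+\sum_Ab_A\int_0^th(b_A,\xi)\,dt . \]
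Here $\ell$ is the integral of the scalar term in (\ref{flat}), and is
bounded. So are $\|M(t)\|$ and, by Cauchy--Schwarz, the last
integrals. Taking the norm at time $t$ gives
$|M(0)\xi|\le C(|\xi|+\sum|b_A|)$. Thus ${\cal F}$ is invariant under
$M(0)$, a multiple of $K(0)$. This excludes (b).

For (c) we use the variables $\hat M$, $Y=VW^{-1}$,
$\hat b_A=Wb_A$ and $w$ (omitted if there is no fluid). They
parametrize the data together with an oriented orthonormal frame, and
$\det Y=V^2$. The equations become polynomial:
\begin{align*}
\hat M'&=\bigl(\Lambda\det Y+\tfrac12\textstyle\sum\hat b_A^T\hat b_A
   +\tfrac12(1-k)w\bigr){\bf 1}+2\Xi Y^TY-\sum\hat b_A\hat b_A^T,\\
Y'&=Y(\theta-\hat M),\qquad \hat b_A'=\hat M\hat b_A,\qquad
w'=(1-k)\theta w .
\end{align*}
On a free end, $w$ and the squared norms of $Y$ and $\hat b_A$ are
integrable and have bounded logarithmic derivatives, so they tend to
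zero. The orbit thus converges to an equilibrium
$(\hat M_\infty,0,0,0)$. The linearization there contains the closed
block $\hat b_1'=\hat M_\infty\hat b_1$, with the eigenvalue $m_1>0$.

We apply the centre-stable manifold theorem
\cite[Theorem III.7]{Shub} to the time-one map. It gives a
neighbourhood of the equilibrium and a $C^1$ disc, whose codimension
is the number of unstable eigenvalues, such that the disc contains
every point whose forward orbit stays in that neighbourhood.
Countably many of these neighbourhoods cover all equilibria with
$m_1>0$. An orbit with a free end eventually stays in one of them, so
it meets the corresponding disc at an integer time. Its initial point
therefore lies in a countable union of submanifolds of positive
codimension. (This covering argument is known from the study of
gradient descent \cite{PP}.) The set of such initial points is null
and invariant under rotations of the frame, so the corresponding set
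of data is null.
\end{proof}

\subsection{$\Upsilon>0$ removes the Mixmaster singularity}

In a closed universe the spatial curvature takes over the role of the
magnetic field. The difficulty is that its potential has valleys
$n_+\approx n_0$, along which two scale factors can grow at no cost.
We call a solution {\it axially symmetric} if two of the $n_i$
coincide for all times.

\begin{theorem}\label{T2}
Consider the closed case with $\Lambda\le0$.
\begin{enumerate}
\item[(a)] If $\Xi>0$, every solution is complete.
\item[(b)] If $\Xi=\Lambda=0$, every solution which is not axially
symmetric is complete.
\item[(c)] If $\Xi=\Lambda=0$ and there is no fluid, every axially
symmetric solution is null incomplete.
\end{enumerate}
\end{theorem}

In vacuum GR the same symmetric class is exceptional for the opposite
reason: all other solutions have a curvature singularity \cite{R00}.

\begin{proof}
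For (a) and (b), by Lemma \ref{inc}, we have to exclude a free end.
Suppose there is one. Since $U_0$ and $P\ge n_-^2$ are integrable, so
are
\[ (n_+-n_0)^2\qquad\mbox{and}\qquad n_-n_+=P+n_-(n_+-n_0). \]

{\it Step 1: $n_+n_0$ is not integrable.} Otherwise
$n_+^2\le(n_+-n_0)^2+2n_+n_0$ is integrable, and by (\ref{closed}) so
is $\|M'\|$. Lemma \ref{grow} then gives $n_+\to\infty$, a
contradiction. Since $U_\Xi\ge\Xi n_+n_0$ is integrable, this proves
(a).

From now on $\Xi=\Lambda=0$, and the solution is not axially
symmetric. We know that $\theta\to\theta_\infty$. By (\ref{con}),
$|\beta_i'|\le C(1+\sqrt P)$, and the same bound holds for
$|(\ln P)'|$. As $P$ is integrable, it follows that $P\to0$. Hence
$n_-\to0$ and the $\beta_i'$ are bounded. In the same way $w\to0$. By
(\ref{con}), $n_+-n_0$ is bounded.

{\it Step 2: the index of the smallest $n_i$ is eventually constant.}
Call a time at which this index changes a switch. The solution is
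analytic, so switches are isolated. Put
\[ \phi=\tfrac12\ln(n_+n_0)=\max_{i<j}(\beta_i+\beta_j). \]
Between switches, (\ref{closed}) gives
$\phi''=n_-(n_--n_0-n_+)+(1-k)w$, which is integrable. At a switch,
$\phi'$ can only jump upwards. Being bounded, $\phi'$ therefore has a
limit $\mu$. By Step 1, $\mu\ge0$.

Suppose there are switches $t_j\to\infty$. At these times
$n_0=n_-\to0$. Also $n_+(t_j)\to0$, because $(n_+-n_0)^2$ is
integrable and the $\beta_i'$ are bounded. Thus $U(t_j)\to0$ and
$\phi(t_j)\to-\infty$, so $\mu=0$. For large $j$ we have
$2\phi(t_j)\le\ln V(t_j)\le0$. Dividing by $t_j$ gives
$\theta_\infty=0$.

Hence both one-sided derivatives of $\min\beta_i=\ln V-\phi$ at $t_j$
tend to zero. They are the $\beta_i'(t_j)$ of two different indices.
The third tends to zero as well, since $\theta\to0$. Now (\ref{con})
gives $\kappa=0$, a contradiction.

{\it Step 3: the motion across the valley keeps a positive energy.}
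Let $n_3$ be the smallest at late times, so that
$\phi=\beta_1+\beta_2$. Put
\[ \chi=\beta_1-\beta_2,\qquad d=n_1-n_2,\qquad
   {\cal E}=\chi'^2+d^2 . \]
By uniqueness for (\ref{closed}), ${\cal E}$ cannot vanish at any
time, since the solution would then be axially symmetric. We have
\begin{equation}\label{chi}
\chi''=-d\,(n_1+n_2-n_3),\qquad d'=\phi'd+\chi'(n_1+n_2),
\end{equation}
and therefore ${\cal E}'=2n_3\chi'd+2\phi'd^2$. Since
$U=\frac14d^2+o(1)$, the constraint (\ref{con}) reads
\[ {\cal E}=4\kappa+4\phi'\theta-3\phi'^2+o(1). \]
So ${\cal E}$ has a limit. If $\mu=0$, the limit is $4\kappa>0$. If
$\mu>0$, then $n_0\to\infty$, because $n_+-n_0$ is bounded. In that
case $n_3=P/n_0$ is integrable, and eventually
${\cal E}'\ge-n_3{\cal E}$. So the limit is positive in both cases.

{\it Step 4: the solution leaves the valley.} From (\ref{chi}) and
$\tanh\chi=d/(n_1+n_2)$ we obtain
\[ (\chi'\tanh\chi)'\ge\frac{\chi'^2}{\cosh^2\chi}-d^2
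   \ge\frac{\cal E}{\cosh^2\chi}-2d^2 . \]
The function $\chi'\tanh\chi$ is bounded and $d^2$ is integrable. By
Step 3, $\cosh^{-2}\chi$ is integrable. Since $\chi'$ is bounded,
$|\chi|\to\infty$. But then $n_1n_2=d^2/(4\sinh^2\chi)$ is integrable,
contrary to Step 1. This proves (b).

For (c), let $n_1=n_2$. Then (\ref{closed}) gives
$(\beta_1+\beta_3)''=-n_1n_3$, so that
$n_1n_3=A^2/\cosh^2A(t-t_0)$ with constants $A,t_0$. A null geodesic
along the third axis has affine length proportional to
$\int V\sqrt{n_3}\,dt=\int n_1n_3\,dt<\infty$.
\end{proof}

\subsection{$\Upsilon>0$ gives a bounce without any symmetry}

We return to the Euclidean background. Let $\Lambda=3H_0^2>0$ and
$\Xi>0$, and omit the fluid. A {\it bouncing profile} consists of
smooth fields $h(y),K(y),b_A(y)$ on the unit torus, with
$\partial_ib_A^i=0$, such that for each fixed $y$ the homogeneous
solution with these values has $\kappa>0$ and a zero of $\theta$.

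By Theorem \ref{T1}(a), every profile with $\kappa>0$ whose flux
vectors span ${\mathbb R}^3$ at each point is bouncing. Its shear and
its variation may be arbitrarily large. Constant profiles are supplied
by Theorem \ref{T1}(c) and by the isotropic solutions without matter.

\begin{theorem}\label{T3}
Given a bouncing profile, prescribe at $T=0$ the data
\[ h(\eta X),\qquad K(\eta X),\qquad b_A(\eta X), \]
and determine $\rho,v$ from (\ref{mom}) and (\ref{ham}). For all
sufficiently small $\eta>0$, the resulting solution of (\ref{field})
is complete and has bounded curvature. The same holds for all smooth
data of the same period which are sufficiently $C^6$-close to these.
\end{theorem}

In particular, each homogeneous bounce is nonlinearly stable under
perturbations of any given period. The late-time part of the proof is
of the type known for de Sitter space \cite{Friedrich,R08}. We use a
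frame formulation like that of \cite{FS}, in which the negative energy
of $T$ does no harm.

\begin{proof}
{\it The equations.} We use Gaussian coordinates $(\tau,y)$, with
$y=\eta X$ on the initial slice, and a spatial orthonormal frame
$f_a=f_a^i\partial/\partial y^i$, parallel along $\partial_\tau$.
Define $\Gamma$ by $D_{f_a}f_b=\epsilon_{bcd}\Gamma_{ad}f_c$. For each
$\Phi\in\{X^i,T\}$ put $\pi=\dot\Phi$ and $q_a=f_a\Phi$. Collect the
frame components in
\[ u=(f,\ \tilde K,\ \Gamma,\ \pi,\ q,\ E,\ B),\qquad
   \tilde K=K-H_0{\bf 1}. \]
Let $(\rot A)_{ab}=\epsilon_{acd}f_c(A_{db})$, and similarly for
vectors. Let $Q$ stand for any homogeneous quadratic expression in $u$
with constant coefficients.

The spatial Einstein tensor is $\bar G=\rot\Gamma+Q$. Put
$C_{ab}=\epsilon_{acd}D_cK_{db}=(\rot K)_{ab}+Q$. The Gauss and
Codazzi equations give
\begin{align*}
\dot K_{ab}+(\tr K)K_{ab}
  &=R_{ab}-\bar G_{ab}-\tfrac12\bar R\delta_{ab},&
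\bar R&=2G_{00}-(\tr K)^2+\tr K^2,\\
\dot\Gamma_{ab}+K_{ac}\Gamma_{cb}&=C_{ba},&
C_{ba}&=C_{ab}+\epsilon_{bac}R_{0c}.
\end{align*}
We insert the right column into the left one. By (\ref{field}),
$R_{0c}$ and $R_{ab}-G_{00}\delta_{ab}$ are of type $Q$, since
$\Lambda$ cancels. Together with the wave and Maxwell equations we
obtain
\begin{align*}
\dot K&=-\rot\Gamma-(\tr K)K
   +\tfrac12\bigl((\tr K)^2-\tr K^2\bigr){\bf 1}+Q,\\
\dot\Gamma&=\rot K-K\Gamma+Q,\qquad\quad \dot f_a=-K_{ab}f_b,\\
\dot\pi&=f_aq_a-(\tr K)\pi+Q,\qquad \dot q_a=f_a\pi-K_{ab}q_b,\\
\dot E&=\rot B+(K-\tr K)E+Q,\\
\dot B&=-\rot E+(K-\tr K)B+Q .
\end{align*}
This is a symmetric hyperbolic system
\begin{equation}\label{sys}
\dot u={\cal L}u+A^af_a^i\partial_iu+Q
\end{equation}
with constant symmetric matrices $A^a$. The matrix ${\cal L}$ vanishes
on $\tr\tilde K$. On the remaining components, which we call $\bar u$,
it is diagonal: $-3H_0$ on $\pi$ and the trace-free part of
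$\tilde K$, $-2H_0$ on $E,B$, and $-H_0$ on $f,\Gamma,q$. The trace is
controlled by the Hamiltonian constraint,
\begin{equation}\label{trK}
2H_0\tr\tilde K=\tr\rot\Gamma+Q .
\end{equation}

Let $\|\cdot\|_s$ be the Sobolev norms on the torus. By \cite{Kato},
(\ref{sys}) has unique local solutions in $H^4$. They depend
continuously on the data, and continue smoothly while $\|u\|_4$ is
bounded.

For our data they solve (\ref{field}) as long as they exist. Indeed,
$f$ stays invertible. If (\ref{field}) holds up to some time, the
constraints and the defining relations of $u$ hold at that time by
continuity. Local existence for (\ref{field}) \cite{CBG} then provides
a continuation; the sign of $\Upsilon$ does not affect the principal
part. The frame variables of this continuation solve (\ref{sys}), so
they coincide with $u$.

{\it Late times.} The standard energy estimate, the embedding
$H^3\subset C^1$, and (\ref{trK}) give
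\begin{align*}
\tfrac d{d\tau}\|u\|_4&\le C\|u\|_3\|u\|_4,\\
\tfrac d{d\tau}\|\bar u\|_3&\le-H_0\|\bar u\|_3+C\|u\|_3\|u\|_4,\\
\|\tr\tilde K\|_3&\le C\|u\|_3\|u\|_4 .
\end{align*}
Suppose $\|u(\tau_1)\|_4<\delta$, with $\delta$ small. As long as
$\|u\|_4\le2\delta$, the last two lines give
\[ \|u\|_3\le2\|\bar u\|_3\le2\delta e^{-H_0(\tau-\tau_1)/2}. \]
The first line then gives
$\|u\|_4\le\delta e^{4C\delta/H_0}<2\delta$. So these bounds hold for
all $\tau\ge\tau_1$. The frame components of the curvature are
polynomials in $u$ and $\partial u$, hence bounded. Since
$K\to H_0{\bf 1}$ uniformly, future completeness follows as in Lemma
\ref{dS}.

{\it The bounce.} Choose the initial frame $h^{-1/2}$ with respect to
the $X^i$. Then $f$ and $\Gamma$ are initially $O(\eta)$. By
(\ref{mom}), (\ref{ham}) and $\kappa>0$, the data $u_\eta(0)$ are
defined for small $\eta$ and converge smoothly as $\eta\to0$. For
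$\eta=0$ we have $f=0$, so (\ref{sys}) is an ordinary differential
equation at each $y$. Its solution $u_0$ consists of the homogeneous
solutions of the profile, with $f=\Gamma=0$, and it satisfies
(\ref{trK}).

Since $\theta'>0$, the time of the bounce is continuous in $y$. By
Lemma \ref{dS}, $u_0$ is global and $\tilde K\to0$ uniformly in $y$.
The linear equations for $\pi,q,E,B$ then give $\sup|u_0|\to0$. As
$f=0$, the Moser product estimate yields
\begin{align*}
\tfrac d{d\tau}\|\bar u_0\|_4
   &\le-H_0\|\bar u_0\|_4+C\sup|u_0|\,\|u_0\|_4,\\
\|\tr\tilde K_0\|_4&\le C\sup|u_0|\,\|u_0\|_4 .
\end{align*}
Hence $\|u_0\|_4\to0$. Fix $\tau_1$ with $\|u_0(\tau_1)\|_4<\delta/2$.
By continuous dependence, all data sufficiently $H^4$-close to
$u_0(0)$ give solutions on $[0,\tau_1]$ with $\|u(\tau_1)\|_4<\delta$.
This covers the data of the theorem, because $u(0)$ contains at most
two derivatives of $h,K,b_A$. The late-time result now applies. The
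past is treated by time reversal.
\end{proof}

Theorem \ref{T3} concerns the covariant equations (\ref{field}). The
condensed matter interpretation requires in addition that $T$ be
timelike. The proof gives this on any prescribed finite interval of
$\tau$, in particular throughout the bounce, if $\eta$ is small
enough. We do not claim it for all times.

\subsection{$\Upsilon>0$ does not exclude black holes}

Static solutions have been used to argue that $\Upsilon>0$ prevents
horizons \cite{S98,VL,S10}. However, without magnetic fields free ends
do occur, and they can be embedded in an otherwise regular universe.

\begin{theorem}\label{T4}
Let $\Xi,\Upsilon>0$ and let $\Lambda$ be arbitrary. Fix an isotropic
flat solution without matter, for example Minkowski space if
$\Lambda<0$. There are smooth data on ${\mathbb R}^3$ with $\rho>0$,
equal to those of this solution outside a ball, with the following
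property. Every future inextendible causal curve starting in
$\{T=0,\ |X|\le\frac12\}$ stays in $|X|<1$, has finite length, and
runs into a singularity of the scalar curvature.
\end{theorem}

\begin{proof}
Consider the flat solution $h=\mathrm{diag}(e^{2\beta_i})$ without
matter which starts from
\[ h=\delta^2{\bf 1},\qquad M=\mathrm{diag}(2,-3,-3). \]
For small $\delta$ we have $U>0$ initially, and $\kappa=U+3>0$. As
long as each $\beta_i'$ is within $\frac14$ of its initial value, the
sums $\beta_i'+\beta_j'$, $i\ne j$, are at most $-\frac12$. Then
\[ V^2e^{-2\beta_i}\le\delta^4e^{-t},\qquad V^2\le\delta^6e^{-t}. \]
By (\ref{flat}), the total change of $\beta_i'$ is at most
$2\Xi\delta^4+|\Lambda|\delta^6<\frac14$. So the bounds hold for all
$t\ge0$. The proper time $\int Vdt$ is finite, and
\[ R=4\Lambda+2\Xi\tr h^{-1}+2\kappa/V^2\to\infty . \]
The coordinate speed of light is at most $\delta^2e^{-t/2}$. Hence a
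causal curve travels a Euclidean distance of at most
$2\delta^2<\frac14$.

We join these data to the given isotropic data
$(\alpha^2{\bf 1},H{\bf 1})$ by a path $(h(s),K(s))$, $0\le s\le1$, on
which
\[ \Lambda+\Xi\tr h^{-1}-\tfrac12\bigl((\tr K)^2-\tr K^2\bigr)>0 . \]
First we scale $K$ to zero. Then we change $h$ monotonically from
$\delta^2{\bf 1}$ to $\alpha^2{\bf 1}$. Finally we scale $K$ from zero
to $H{\bf 1}$. On each piece the expression is monotonic and positive
at both ends. We parametrize the path smoothly, extend it by
constants, and put $s=(|X|-1)/l$. For large $l$ we have
$\bar R=O(1/l)$, so (\ref{mom}) and (\ref{ham}) determine $v$ and
$\rho>0$.

By local uniqueness \cite{CBG}, the domain of dependence of the ball
$|X|<1$ is the same as in the singular homogeneous solution. It
contains the region $|X|\le\frac34$, $t\ge0$, which the curves in
question cannot leave.
\end{proof}

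The density $\rho$ is a positive constant throughout this region, so
the singularity is not caused by a tearing of the medium. The theorem
does not decide whether such a region forms in the collapse of an
ordinary star.

\end{document}
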